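\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Lie}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\FF}{\mathcal F}

\begin{document}

\title{The BRST charge of full General Relativity\\
in extended phase space:\\
do the Noether and BFV prescriptions really differ?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2009 Shestakova showed for an isotropic model that the Noether BRST charge in extended phase space generates the correct transformations of all variables, whatever their parametrization. The result was later carried over to spherical symmetry, and it has been argued that this charge is an alternative to that of Batalin, Fradkin and Vilkovisky (BFV). What is the charge in the full theory? Is the differential form of gauge conditions essential? Are the two charges really inequivalent? We answer these questions for General Relativity with closed spatial sections, without any symmetry, in every gauge that is linear in the velocities, with pointwise coefficients, and determines the velocities of the lapse and shift. We obtain the Hamiltonian and the Noether charge in closed form and prove that the charge generates the diffeomorphism transformations of all metric components in any parametrization. We then construct an explicit local canonical transformation that turns it exactly into the BFV charge. In general this transformation shifts the spatial metric by a term bilinear in ghosts. The obstruction to avoiding the shift is the Frobenius curvature of the gauge condition.
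\end{abstract}

\section{Introduction}

Hamiltonian gravity has existed in two versions since the works of Dirac \cite{Dirac} and of Arnowitt, Deser and Misner (ADM) \cite{ADM}. In reply to the claim that they are inequivalent \cite{KK}, Shestakova \cite{Sh09} proposed to start from the Faddeev--Popov action with a gauge condition in differential form. Such a condition supplies the velocities absent from the Einstein Lagrangian, so that an ordinary Legendre transformation becomes possible. For an isotropic model she showed that a change of the gauge variable is then canonical, and that the Noether BRST charge generates the \emph{correct} transformations, those which follow from the Lie derivative of the spacetime metric. The full theory was left as a problem.

Canonicity of ADM-like changes of variables was subsequently proved in general \cite{Sh11}, and the charge was found for the spherically symmetric model \cite{Sh13}. In \cite{Sh14} its calculation for the full theory was reported as unfinished. The models suggested that it differs from the BFV charge \cite{FV,BV} and does not lead to the Wheeler--DeWitt equation. The recent accounts \cite{Sh26a,Sh26b} continue to contrast the two charges.

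Other work points in the opposite direction. There are general theorems relating the antifield formalism to the BFV one \cite{DFGH,GPS}, and the Lagrangian and Hamiltonian charges have been matched for mechanical gauge systems \cite{NR,Nirov}. For gravity, the canonical and covariant path integrals were compared in \cite{FV77}, and BFV data were derived from the Einstein--Hilbert action with antifields, before gauge fixing, in \cite{CS}. Canonical BRST treatments of the harmonic gauge are given in \cite{BDS,GP}. Cianfrani and Montani \cite{CM} recovered the Dirac prescription from the charge of the isotropic model.

The idea that the two formalisms should agree is therefore not new. What has been missing, to our knowledge, is the canonical form of the gravitational Faddeev--Popov theory for a general gauge, together with an actual map from its phase space to the BFV one. Does such a map exist on the whole phase space, off the constraints and without asymptotic conditions? Is it local and finite, or only a formal series in ghosts? What distinguishes the gauges in differential form?

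We settle these points for a class of gauges which contains those of \cite{Sh09,Sh11,Sh13,Sh14}, the harmonic gauge, and also non-integrable conditions. Sections 2 and 3 describe the two prescriptions. The Hamiltonian and the Noether charge are derived in Section 4, and the canonical transformation is constructed in Sections 5 and 6.

\section{The two prescriptions: the BFV charge}

Let spacetime be the product of a time interval and a closed manifold $\Sigma$ of dimension at least two. An integral without limits is taken over $\Sigma$. We call an expression \emph{local} if it contains finitely many spatial derivatives, and \emph{pointwise} if it contains none. The components $\gamma_{ij}$ of the spatial metric are denoted by $\gamma_I$, and $N^a=(N,N^i)$, with $N>0$, are the lapse and shift.

The ADM Lagrangian $L_0$, with any cosmological constant, is the stationary value with respect to $p$ of
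\begin{equation}\label{L0}
\int p^I\dot\gamma_I-T[N],\qquad
T[v]=\int\Big[v^0\big(\tfrac12G_{IJ}p^Ip^J+U(\gamma)\big)+p^I\Lie_v\gamma_I\Big].
\end{equation}
Here $G_{IJ}(\gamma)$ is the DeWitt supermetric, which is pointwise and invertible, $U$ is local, and $\Lie_v$ is the spatial Lie derivative along $v^i$. The stationary point $p_*$ is given by $\dot\gamma=NGp_*+\Lie_N\gamma$. The constraints obey the Dirac algebra $\{T[u],T[v]\}=T\big[[u,v]\big]$, where
\begin{equation}
\begin{aligned}
{}[u,v]^0&=u^j\partial_jv^0-(\partial_ju^0)v^j,\\
[u,v]^i&=u^j\partial_jv^i-(\partial_ju^i)v^j
+\gamma^{ij}\big(u^0\partial_jv^0-(\partial_ju^0)v^0\big).
\end{aligned}
\end{equation}

Our sign conventions are as follows. Derivatives with respect to odd variables act from the left. The exterior derivative $\delta$ on the space of fields is odd, so that $\delta q$ and $q$ have opposite parity. For a vector field $V$ the contraction is defined by $\iota_V\delta q=Vq$. The field acts on forms as $\iota_V\delta+\delta\iota_V$ if it is even, and as $\iota_V\delta-\delta\iota_V$ if it is odd. The canonical one-form is $\Theta=\int\delta q^A\,\Pi_A$. An odd functional $\Omega$ \emph{generates} a vector field $\sigma$ if $\iota_\sigma\delta\Theta=\delta\Omega$. Then $\sigma q^A=\delta\Omega/\delta\Pi_A$, and $\{\Omega,\Omega\}=0$ is equivalent to $\sigma\Omega=0$.

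The BFV phase space $\MM$ has coordinates $q=(\gamma_I,N^a,C^a,\bar C_a)$ and momenta $(p^I,B_a,\rho_a,P^a)$, the last two entries of each list being odd. We write $c=C^0$. The one-form and the charge are
\begin{align}
\Theta_{\rm BFV}&=\Theta_{\min}+\int(\delta N^aB_a+\delta\bar C_aP^a),
&\Theta_{\min}&=\int(\delta\gamma_I\,p^I+\delta C^a\rho_a),\\
\Omega_{\rm BFV}&=\Omega_{\min}+\int B_aP^a,
&\Omega_{\min}&=T[C]+\frac12\int\rho_a[C,C]^a.\label{BFV}
\end{align}
We use the known fact that $\{\Omega_{\min},\Omega_{\min}\}=0$ with no higher ghost terms \cite{FV,Hen}. The vector field $\sigma$ generated by $\Omega_{\rm BFV}$ therefore satisfies $\sigma^2=0$, $\sigma\Omega_{\min}=0$ and $\iota_\sigma\delta\Theta_{\min}=\delta\Omega_{\min}$. In particular,
\begin{equation}\label{sigma}
\begin{gathered}
\sigma\gamma=c\,Gp+\Lie_C\gamma,\qquad\sigma C=\tfrac12[C,C],\qquad
\sigma N^a=P^a,\qquad\sigma\bar C_a=B_a,\\
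\sigma P^a=\sigma B_a=0,\qquad
\int N^a\sigma\rho_a=T[N]+\int\rho_a[C,N]^a.
\end{gathered}
\end{equation}
A BFV Hamiltonian is a functional $\sigma\Psi$, where $\Psi$ is called the gauge fermion.

\section{The two prescriptions: the effective action}

In the Lagrangian theory the BRST transformations are
\begin{equation}\label{s}
\begin{gathered}
sg_{\mu\nu}=\theta^\lambda\partial_\lambda g_{\mu\nu}
+g_{\mu\lambda}\partial_\nu\theta^\lambda+g_{\nu\lambda}\partial_\mu\theta^\lambda,\\
s\theta^\mu=\theta^\lambda\partial_\lambda\theta^\mu,\qquad
s\bar\theta_\mu=\lambda_\mu,\qquad s\lambda_\mu=0,
\end{gathered}
\end{equation}
and $s^2=0$. Put $\partial_n=\partial_t-N^j\partial_j$. Varying $g_{ij}$, $g^{00}=-1/N^2$ and $g^{0i}=N^i/N^2$, we get
\begin{equation}\label{sADM}
\begin{aligned}
s\gamma_{ij}&=\theta^0\dot\gamma_{ij}+\Lie_\theta\gamma_{ij}
+N_i\partial_j\theta^0+N_j\partial_i\theta^0,\\
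sN&=\theta^\lambda\partial_\lambda N+N\partial_n\theta^0,\\
sN^i&=\theta^\lambda\partial_\lambda N^i+\partial_n\theta^i+N^i\partial_n\theta^0
-N^2\gamma^{ij}\partial_j\theta^0.
\end{aligned}
\end{equation}
We use the familiar decomposition into normal and tangential parts \cite{FV77,PSS},
\begin{equation}\label{C}
c=N\theta^0,\qquad C^i=\theta^i+N^i\theta^0.
\end{equation}
Since $\theta^\lambda\partial_\lambda=\theta^0\partial_n+C^j\partial_j$, it gives
\begin{equation}\label{sC}
s\gamma=c\,Gp_*+\Lie_C\gamma,\qquad
sN^a=\dot C^a+[C,N]^a,\qquad sC^a=\tfrac12[C,C]^a.
\end{equation}
In the last formula the time derivatives cancel in the combination $\theta^0\partial_nC^a+(\partial_nC^a)\theta^0=0$.

Because (\ref{L0}) is stationary at $p_*$, in calculating $sL_0$ we may assign any variation to $p$. We choose $-\delta T[C]/\delta\gamma$. The variation of $\int p\dot\gamma$ is then $\frac d{dt}\big(\int p\,s\gamma-T[C]\big)+T[\dot C]$. That of $T[N]$ is $T\big[sN+[N,C]\big]=T[\dot C]$. Hence
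\begin{equation}\label{R}
sL_0=\frac{dR}{dt},\qquad R=\int p_*^I\,s\gamma_I-T[C]\Big|_{p_*}.
\end{equation}

We admit every gauge condition $A^\mu_a\chi^a=0$ with
\begin{equation}\label{gauge}
\chi^a=\dot N^a-X^{aI}\dot\gamma_I-f^a.
\end{equation}
Here $A$ and $X$ are smooth pointwise functions of $N^a$ and $\gamma_I$, the matrix $A$ is invertible, and $f^a$ are smooth local functions of the same variables. All of them may depend explicitly on the point of $\Sigma$. Let us set
\begin{equation}
\bar C_a=\bar\theta_\mu A^\mu_a,\qquad B_a=s\bar C_a,\qquad
Y^I=\bar C_aX^{aI},\qquad\Phi=\int\bar C_af^a.
\end{equation}
The Faddeev--Popov Lagrangian is $L_0+s\int\bar C_a\chi^a$. We remove its second time derivatives by adding $dJ/dt$, where
\begin{equation}\label{J}
J=\iota_s\vartheta,\qquad
\vartheta=\int\big(\bar C_a\delta N^a-Y^I\delta\gamma_I\big).
\end{equation}
The effective Lagrangian becomes
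\begin{equation}\label{L}
L=L_0+\int\Big[B_a\dot N^a+\dot{\bar C}_a\,sN^a-(sY^I)\dot\gamma_I-\dot Y^Is\gamma_I\Big]-s\Phi.
\end{equation}
For the differential condition $\dot F^\mu(g)=0$ it equals $L_0+\int(\lambda_\mu\dot F^\mu+\dot{\bar\theta}_\mu sF^\mu)$, the form used in \cite{Sh09}. From (\ref{R}) and $s^2=0$ we have
\begin{equation}\label{sL}
sL=\frac d{dt}(R+sJ),\qquad sJ=\int\big(B_a\,sN^a-sY^I\,s\gamma_I\big).
\end{equation}
This is all that the Noether theorem requires. No conditions are imposed at the initial and final times.

\section{Extended phase space}

One elementary rule will be used repeatedly. Since $c(x)^2=0$, \emph{in a pointwise expression multiplied by $c$ one may drop from the arguments all terms proportional to $c$.} We denote such terms by $O(c)$. They contain the factor $c$ undifferentiated. Pointwise derivatives will be written as $Y^I_{,a}=\partial Y^I/\partial N^a$ and $Y^{I,J}=\partial Y^I/\partial\gamma_J$.

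The velocities enter (\ref{L}) explicitly, and also through the term $\dot C^a$ in $sN^a$ and the term $\theta^0\dot\gamma_I$ in $s\gamma_I$. To take the latter into account, we collect terms as
\begin{gather}
L=L_0+\int\big[B_a\chi^a+(sN^a)\rho_a+(s\gamma_I)\zeta^I\big],\\
\rho_a=-\dot{\bar C}_a-\dot\gamma_IY^I_{,a}-\frac{\delta\Phi}{\delta N^a},\qquad
\zeta^I=\dot Y^I-\dot\gamma_JY^{J,I}-\frac{\delta\Phi}{\delta\gamma_I},\label{rho}
\end{gather}
and define
\begin{equation}\label{pP}
p^I=p_*^I+\theta^0\zeta^I,\qquad P^a=\dot C^a+[C,N]^a.
\end{equation}

Formulas (\ref{rho}), (\ref{pP}) map the set of $(q,\dot q,B)$ with $\chi^a=0$ one-to-one onto $\MM$. Indeed, $\chi^a=0$ and the formula for $\rho_a$ express $\dot N^a$ and $\dot{\bar C}_a$ through $\dot\gamma$, and then $\zeta$ depends on $\dot\gamma$ pointwise. Since $p-p_*=O(c)$, the first equation (\ref{pP}) has the unique solution
\begin{equation}
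p_*=p-\theta^0\zeta\big|_{\dot\gamma=NGp+\Lie_N\gamma}.
\end{equation}
This determines $\dot\gamma$, and the second equation determines $\dot C$. We identify the two spaces from now on. As $cp_*=cp$, a comparison of (\ref{sigma}) with (\ref{sC}) shows that
\begin{equation}\label{ssigma}
s=\sigma\quad\text{on all functionals of }q\text{ and }B.
\end{equation}

Differentiating (\ref{L}) with respect to the velocities, we find that the momentum conjugate to $C^a$ is $\rho_a$. Those conjugate to $\gamma_I$, $N^a$ and $\bar C_a$ are
\begin{equation}\label{mom}
\begin{gathered}
\Pi^I=p^I-\sigma Y^I-Y^{J,I}\sigma\gamma_J,\\
\pi_a=B_a-Y^I_{,a}\sigma\gamma_I,\qquad
\PP^a=P^a-X^{aI}\sigma\gamma_I,
\end{gathered}
\end{equation}
where
\begin{equation}\label{sY}
\sigma Y^I=B_aX^{aI}+P^aY^I_{,a}+(\sigma\gamma_J)Y^{I,J}.
\end{equation}
At fixed $q$ this is a pointwise affine map of $(p,B,P)$. For a given value of $\sigma\gamma$ it is triangular: one finds $B$ and $P$ first, and then $p$. Using $\Lie_C\gamma$ in place of $\sigma\gamma$ gives $p$ up to $O(c)$. This determines $\sigma\gamma=cGp+\Lie_C\gamma$ exactly, and a second substitution gives the exact inverse.

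Thus the equations $\Pi_A=\delta L/\delta\dot q^A$, $\delta L/\delta B_a=0$ have a unique solution for $(\dot q,B)$, and it is local. They are the conditions for $\int\dot q^A\Pi_A-L$ to be stationary in $(\dot q,B)$. The stationary value $H$ can therefore be differentiated at fixed $(\dot q,B)$, and its Hamilton equations are equivalent to the Lagrange equations of (\ref{L}), the gauge condition included.

By (\ref{mom}), the canonical one-form of the effective theory is
\begin{equation}\label{Theta}
\begin{aligned}
\Theta&=\Theta_{\min}+\int\big(\delta N^aB_a+\delta\bar C_aP^a
-\delta\gamma_I\,\sigma Y^I-\delta Y^I\sigma\gamma_I\big)\\
&=\Theta_{\min}+\iota_\sigma\delta\vartheta
=\Theta_{\min}+\sigma\vartheta+\delta J.
\end{aligned}
\end{equation}
Replacing $\delta q$ by $\dot q$ in the first line and subtracting (\ref{L}), we obtain
\[
H=\int(\dot\gamma_Ip^I+\dot C^a\rho_a)-L_0+\sigma\Phi.
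\]
The difference between $\int\dot\gamma p-L_0$ and $T[N]$ is pointwise quadratic in $p-p_*$, so it vanishes. With (\ref{pP}) and (\ref{sigma}) this gives
\begin{equation}\label{H}
H=T[N]+\int\rho_a\big([C,N]^a-P^a\big)+\sigma\Phi=\sigma\Psi,\qquad
\Psi=\int\big(\rho_aN^a+\bar C_af^a\big).
\end{equation}

According to (\ref{sL}), the Noether charge is $\Omega=\iota_s\Theta-R-sJ$. From (\ref{Theta}),
\[
\iota_s\Theta=\int(p^Is\gamma_I+\rho_a\,sC^a)+2sJ.
\]
Using $p-p_*=O(c)$ once more, we have
\[
\int p^Is\gamma_I-R=\int(p-p_*)^I\Lie_C\gamma_I+T[C]\Big|_{p_*}=T[C]\Big|_p.
\]
The charge of the full theory is therefore
\begin{equation}\label{Omega}
\Omega=\Omega_{\min}+\sigma J
=T[C]+\int\Big(\tfrac12\rho_a[C,C]^a+B_aP^a-\sigma Y^I\sigma\gamma_I\Big).
\end{equation}

It remains to find what it generates. As $\sigma^2=0$, the operators $\sigma$ and $\iota_\sigma$ commute, and $\iota_\sigma\delta\sigma\vartheta=(\sigma+\delta\iota_\sigma)\sigma\vartheta=\delta\sigma J$. Hence
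\begin{equation}\label{gen}
\iota_\sigma\delta\Theta=\delta\Omega,\qquad\sigma\Omega=0,\qquad\sigma H=0.
\end{equation}
The variables $g_{\mu\nu}$, $\theta^\mu$, $\bar\theta_\mu$ are functions of $q$, and $\lambda_\mu=\sigma\bar\theta_\mu$. By (\ref{ssigma}), the charge reproduces all of (\ref{s}), with the velocities expressed through the momenta. Note that $\theta^\mu$ and $\dot\theta^\mu$ are arbitrary on $\Sigma$.

These conclusions do not depend on the parametrization. Under a pointwise invertible change of $q$, the chain rule leaves $\Theta=\int\delta q^A\,\delta L/\delta\dot q^A$ unchanged, and with it $H$ and $\Omega$. Holding $\lambda$ fixed instead of $B$ alters the momenta only by multiples of $\chi^a=0$. Adding to $L$ the time derivative of a functional of $q$ adds an exact form to $\Theta$ and changes neither $H$ nor $\Omega$. We have proved the first result.

\emph{In every gauge (\ref{gauge}) the effective theory has the unconstrained Hamiltonian (\ref{H}). Its Noether charge (\ref{Omega}) is conserved and nilpotent, and it generates the correct transformations of all variables. All pointwise parametrizations of the metric, among them those of Dirac and ADM, are related by canonical transformations which preserve $H$ and $\Omega$.}

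\section{The canonical transformation: integrable gauge conditions}

The Noether and BFV charges generate the same vector field $\sigma$, but with respect to different symplectic forms. We first compare them for the conditions
\begin{equation}\label{int}
\frac d{dt}F^\mu(N,\gamma)=\varphi^\mu,
\end{equation}
where $\varphi^\mu$ is local and $(N,\gamma)\mapsto(F,\gamma)$ is a pointwise change of variables. The gauges of \cite{Sh09,Sh11,Sh13,Sh14} have $\varphi^\mu=0$. The harmonic gauge has $F^\mu=\sqrt{-g}\,g^{0\mu}$ and $\varphi^\mu=-\partial_i(\sqrt{-g}\,g^{i\mu})$; these $F^\mu$ were taken as coordinates in \cite{BDS}.

Now $\vartheta=\int\bar\theta_\mu\delta F^\mu$. With $\tilde\PP^\mu=\sigma F^\mu$, formulas (\ref{Theta}) and (\ref{Omega}) read
\begin{equation}\label{intBFV}
\Theta=\Theta_{\min}+\int\big(\delta F^\mu\lambda_\mu+\delta\bar\theta_\mu\tilde\PP^\mu\big),
\qquad\Omega=\Omega_{\min}+\int\lambda_\mu\tilde\PP^\mu.
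\end{equation}
Thus \emph{in the coordinates $(\gamma,F,C,\bar\theta)$ the Noether charge is exactly the BFV charge.} The gauge fermion is $\int(\rho_aN^a(F,\gamma)+\bar\theta_\mu\varphi^\mu)$. By (\ref{sigma}), the Hamiltonian is then at most bilinear in the odd variables, so it has no four-ghost vertex.

For comparison with the literature, let $(\tilde\Pi^I,\tilde\pi_a,\varrho_\mu,\tilde\PP^\mu)$ be the momenta conjugate to the original variables $(\gamma_I,N^a,\theta^\mu,\bar\theta_\mu)$. Substituting (\ref{C}) into the one-form (\ref{intBFV}), we find
\begin{equation}\label{dict}
\begin{gathered}
\rho_i=\varrho_i,\qquad\rho_0=\frac{\varrho_0-N^i\varrho_i}N,\\
\lambda_\mu F^\mu_{,a}=\tilde\pi_a-\theta^0\rho_a,\qquad
p^I=\tilde\Pi^I-\lambda_\mu F^{\mu,I}.
\end{gathered}
\end{equation}
Together with (\ref{BFV}), (\ref{C}) and (\ref{intBFV}), these relations complete the calculation left open in \cite{Sh14}.

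As a check, take the isotropic model. Let $\gamma$ be the scale factor, $T=-p^2/(2\gamma)-\gamma/2$ and $F=N-h(\gamma)$. Omitting tildes, we get
\begin{equation}\label{iso}
\begin{gathered}
H=N\,T(\gamma,\Pi+\pi h')-\frac{\varrho\PP}N,\\
\Omega=N\theta\,T(\gamma,\Pi+\pi h')+\Big(\pi-\frac{\theta\varrho}N\Big)\PP
=\theta H+\pi\PP.
\end{gathered}
\end{equation}
This is the result of \cite{Sh09}, where $\bar\PP=-\varrho$ and the charge has the opposite overall sign. The discrepancy with BFV found there arises from identifying $\theta$ with the BFV ghost, which is in fact $N\theta$.

In this model the equivalence survives quantization. Replace each momentum by $-i$ times the corresponding derivative and consider
\[
\hat\Omega=\theta\hat A-\Big(\partial_N-\frac{\theta\partial_\theta-\kappa}N\Big)\partial_{\bar\theta}.
\]
Here $\hat A$ is any ordering of $NT$, and the constant $\kappa$ describes the ordering of $\theta\varrho$. In the variables $(\gamma,F,c,\bar\theta)$ we have $\partial_F=\partial_N-N^{-1}\theta\partial_\theta$, so that
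\begin{equation}
N^\kappa\hat\Omega N^{-\kappa}=c\,\hat T-\partial_F\partial_{\bar\theta},\qquad
\hat T=N^{\kappa-1}\hat AN^{-\kappa}.
\end{equation}
The square of this operator is $c\,\partial_{\bar\theta}[\partial_F,\hat T]$. Hence $\hat\Omega$ is nilpotent precisely when the coefficients of $\hat T$ do not depend on $F$. This is compatible with symmetric ordering: take $\kappa=\frac12$ and $\hat A=N^{1/2}\hat TN^{1/2}$, with $\hat T$ a symmetric operator in $\gamma$ at fixed $F$. A state $N^{-\kappa}\bar\theta\,\psi(\gamma,F)$ is annihilated by $\hat\Omega$ if and only if $\partial_F\psi=0$ and $\hat T\psi=0$. Every nilpotent ordering in this family therefore gives a Wheeler--DeWitt equation at the lowest ghost number. This agrees with the conclusion reached in \cite{CM} for one ordering by means of a scalar product.

Can the same simple transformation work for every gauge? Define
\begin{equation}\label{curv}
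\FF_\tau^{aIJ}=X^{aI,J}-X^{aJ,I}
+\tau\big(X^{bJ}X^{aI}_{,b}-X^{bI}X^{aJ}_{,b}\big).
\end{equation}
By the Frobenius theorem for the forms $\delta N^a-X^{aI}\delta\gamma_I$, the condition (\ref{gauge}) is equivalent to one of type (\ref{int}), locally in the values of the metric, if and only if $\FF_1=0$.

Suppose that a canonical transformation with $\gamma'=\gamma$ and $C'=C$ brings $\Omega$ to the BFV form. Then $\sigma\gamma=cG\Pi'+\Lie_C\gamma$, so $c(\Pi'-p)=0$. The part of this relation linear in the odd variables shows that $\Pi'=p$ when these variables vanish. There (\ref{mom}) gives $p^I=\Pi^I+X^{aI}\pi_a$, and the odd variables do not contribute to the bracket of two even functionals. Therefore
\begin{equation}
0=\{\Pi'^I(x),\Pi'^J(y)\}=\FF_1^{aIJ}\pi_a\,\delta(x,y)
\end{equation}
for all $\pi_a$. We conclude that \emph{the BFV form can be reached with $\gamma$ and $C$ unchanged only if the gauge condition is integrable.}

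Non-integrable conditions are easy to write down. For $\dot N=0$, $\dot N^i=k\gamma^{ij}\dot\gamma_{jl}N^l$, the curvature evaluated on two variations $h_1,h_2$ of $\gamma$ is, up to sign, $k(1+k)$ times the matrix commutator $[\gamma^{-1}h_1,\gamma^{-1}h_2]$ applied to the shift. It vanishes identically only for $k=0$ and $k=-1$.

\section{The canonical transformation: general gauge conditions}

In the general case we must allow the spatial metric to change. We use the deformation argument of Moser \cite{Moser}, with a vector field that commutes with $\sigma$. The rule $c^2=0$ will make its flow exactly integrable.

Replace $X$ by $\tau X$, $0\le\tau\le1$, keeping the notation $Y^I=\bar C_aX^{aI}$. Section 4 provides one-forms $\Theta_\tau$ and charges $\Omega_\tau$ on the same space $\MM$, all with the same $\sigma$. At $\tau=0$ they are the BFV ones. At fixed $(q,p,B,\rho,P)$, formula (\ref{Theta}) gives
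\begin{equation}\label{dtau}
\partial_\tau\Theta_\tau=-\sigma\int Y^I\delta\gamma_I-\delta\int Y^I\sigma\gamma_I.
\end{equation}

In the canonical variables of $\Theta_\tau$ define the odd vector field $W=\int Y^I\,\delta/\delta\Pi^I$, and put
\begin{equation}
V=\sigma W+W\sigma,\qquad D=\partial_\tau+V.
\end{equation}
Then $D$ commutes with $\sigma$. We have $\iota_W\delta\Theta_\tau=\int Y^I\delta\gamma_I$ and $\iota_V=\sigma\iota_W-\iota_W\sigma$. By (\ref{gen}), $\sigma\delta\Theta_\tau=0$. Hence $\iota_V\delta\Theta_\tau=\sigma\int Y^I\delta\gamma_I$, which cancels the first term of (\ref{dtau}):
\begin{equation}\label{DTheta}
D\Theta_\tau=\delta w_\tau,\qquad w_\tau=\iota_V\Theta_\tau-\int Y^I\sigma\gamma_I.
\end{equation}
Applying $D$ to $\iota_\sigma\delta\Theta_\tau=\delta\Omega_\tau$, we get $\delta(D\Omega_\tau)=0$. The odd functional $D\Omega_\tau$ is thus constant, and so
\begin{equation}\label{DOmega}
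D\Omega_\tau=0.
\end{equation}

Let us calculate $Vq=W\sigma q$. By definition, $W$ annihilates $q$, $\pi$ and $\PP$. Applying it to (\ref{mom}), with $X$ replaced by $\tau X$, we obtain
\[
W\sigma\gamma=-c\,G\,Wp,\qquad
WP^a=\tau X^{aI}W\sigma\gamma_I,\qquad
WB_a=-\tau Y^I_{,a}W\sigma\gamma_I.
\]
All three are $O(c)$, so the relation $W\Pi^I=Y^I$ gives $Wp^I=Y^I+O(c)$. In terms of the even quantity
\begin{equation}\label{Z}
Z_I=c\,G_{IJ}Y^J
\end{equation}
we therefore have
\begin{equation}\label{Vq}
V\gamma_I=-Z_I,\qquad VN^a=-\tau X^{aI}Z_I,\qquad
V\bar C_a=\tau Z_IY^I_{,a},\qquad VC^a=0.
\end{equation}

Next we calculate $w_\tau$. Put $u=\Lie_C\gamma$. In a product with $Z$ one may replace $\sigma\gamma$ by $u$, so (\ref{mom}) and (\ref{sY}) give
\begin{align*}
(V\gamma_I)\Pi^I&=-Z_Ip^I+\tau Z_I\big(B_aX^{aI}+P^aY^I_{,a}\big)
+\tau Z_Iu_J\big(Y^{I,J}-Y^{J,I}\big),\\
(VN^a)\pi_a&=-\tau Z_IB_aX^{aI}-\tau^2Z_Iu_JX^{aI}Y^J_{,a},\\
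(V\bar C_a)\PP^a&=-\tau Z_IP^aY^I_{,a}+\tau^2Z_Iu_JX^{aJ}Y^I_{,a},\\
-Y^I\sigma\gamma_I&=Z_Ip^I-Y^Iu_I.
\end{align*}
All the momenta cancel in the sum, and
\begin{equation}\label{w}
w_\tau(q)=\int\big(-Y^Iu_I+\tau Z_Iu_J\bar C_a\FF_\tau^{aIJ}\big).
\end{equation}

The right-hand sides of (\ref{Vq}) are pointwise and proportional to $c$, and $c$ is constant along the flow. They can therefore be evaluated at the starting point. The integral curve $q(\tau)$ which passes through $q$ at $\tau=1$ is
\begin{equation}\label{flow}
\begin{aligned}
\gamma_I(\tau)&=\gamma_I+(1-\tau)Z_I,&
N^a(\tau)&=N^a+\tfrac12(1-\tau^2)X^{aI}Z_I,\\
C^a(\tau)&=C^a,&
\bar C_a(\tau)&=\bar C_a-\tfrac12(1-\tau^2)Z_IY^I_{,a}.
\end{aligned}
\end{equation}
This map is inverted by reversing the sign of $Z$. Consequently, the relation
\begin{equation}\label{lift}
\int\delta q^A(\tau)\,\Pi_A(\tau)=\int\delta q^A\,\Pi_A
-\delta\int_\tau^1w_{\tau'}\big(q(\tau')\big)\,d\tau'
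\end{equation}
defines $\Pi_A(\tau)$ as local functions, affine and invertible in $\Pi_A$. Its derivative with respect to $\tau$ is (\ref{DTheta}). Equations (\ref{DTheta}) and (\ref{Vq}) determine $D\Pi_A$ uniquely, so (\ref{flow}), (\ref{lift}) is the flow of $D$. By (\ref{DOmega}) it carries $\Omega_1$ into $\Omega_0$. Setting $\tau=0$, we arrive at the main result.

\emph{For every gauge (\ref{gauge}), the formulas
\begin{equation}\label{main}
\begin{gathered}
\gamma'_I=\gamma_I+Z_I,\qquad N'^a=N^a+\tfrac12X^{aI}Z_I,\\
C'^a=C^a,\qquad\bar C'_a=\bar C_a-\tfrac12Z_IY^I_{,a},\\
\int\delta q'^A\,\Pi'_A=\Theta-\delta S,\qquad
S(q)=\int_0^1w_\tau\big(q(\tau)\big)\,d\tau,
\end{gathered}
\end{equation}
define a canonical transformation of the whole extended phase space. The transformation and its inverse are local and polynomial in the ghosts and momenta. In the new variables the Noether charge is exactly the BFV charge,
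\begin{equation}
\Omega=\Omega_{\min}(\gamma',\Pi',C',\rho')+\int\pi'_a\PP'^a,
\end{equation}
and $H$ is the BFV Hamiltonian whose gauge fermion is the functional $\Psi$ of (\ref{H}).}

Neither the constraints nor the equations of motion have been used. For the isotropic model $Z=-Nh'\theta\bar\theta/\gamma$. This combination already occurs in Eq.~(48) of \cite{CM}, in a calculation of BRST cohomology.

\section{Conclusions}

We can now answer the questions of the Introduction for General Relativity with closed spatial sections and any gauge of the class (\ref{gauge}).
\begin{itemize}
\item The construction of \cite{Sh09} holds in the full theory and does not need the differential form of gauge conditions. The Hamiltonian is (\ref{H}) and the Noether charge is (\ref{Omega}). The charge generates the correct transformations in every pointwise parametrization.
\item The Noether charge is the BFV charge written in other canonical variables, given by the finite local transformation (\ref{main}). In particular, the charges of any two gauges are canonically equivalent, and after this identification the two Hamiltonians differ by a BRST variation.
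\item For gauges in differential form a change of the gauge variables and ghosts is sufficient. For non-integrable gauges no transformation which keeps $\gamma$ and $C$ fixed can give the BFV form.
\end{itemize}

The results for the full theory are classical. We have not treated spatial boundaries, gauges nonlinear in the velocities, or the regularization of operators. Nor do we decide whether BRST invariance should be required of quantum states when there are no asymptotic regions, which is questioned in \cite{Sh14,Sh26b}. Any difference between the extended phase space and BFV quantizations must come from choices of this kind, since the classical systems being quantized are canonically equivalent.

\end{document}
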